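\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}

\def\reg{\operatorname{reg}\nolimits}
\def\GL{\operatorname{GL}\nolimits}
\def\PGL{\operatorname{PGL}\nolimits}
\def\BB{{\mathbf{B}}}
\def\BC{{\mathbf{C}}}
\def\BP{{\mathbf{P}}}
\def\BZ{{\mathbf{Z}}}
\def\Bs{{\mathbf{s}}}
\def\Brho{{\boldsymbol{\rho}}}
\def\Bpi{{\boldsymbol{\pi}}}
\def\CE{{\mathcal{E}}}
\def\CH{{\mathcal{H}}}
\def\CK{{\mathcal{K}}}
\def\CM{{\mathcal{M}}}
\def\CO{{\mathcal{O}}}
\def\CR{{\mathcal{R}}}
\def\HH{{\mathbb{H}}}

\title{Lifting reflection factorizations to diagrams for braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bessis showed that, for each regular degree of a complex reflection group,
some factorization of a regular element into reflections lifts to a positive
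presentation of the braid group. We determine, for all regular elements,
exactly which factorizations lift: the obvious necessary conditions are
sufficient, and the solutions form one Hurwitz orbit. The same method proves
the conjecture of Lewis and Reiner on factorizations of arbitrary length of
Coxeter elements in well-generated groups. The proofs rest on a minimum
principle for harmonic maps and do not use the Shephard--Todd classification.
\end{abstract}
\maketitle

{\bf Introduction}

A good diagram for a complex reflection group $W\subset\GL(V)$ presents both
$W$ and its braid group $\BB(W)$. Brou\'e, Malle and Rouquier
\cite{bmr} found such diagrams for most groups by inspection, and Bessis
explained why they have to exist. Write $N$ for the number of reflections and
$N^*$ for the number of reflecting hyperplanes, and call the
generators-of-the-monodromy of $\BB(W)$ {\em braid reflections}.
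His result may be summarized as follows.

\begin{quotation}
{\small
{\bf Theorem} (\cite{zariski}, 0.1).
{\em Suppose that $W$ is irreducible and that $d$ is both a degree and a
regular number. Then $\BB(W)$ has a positive homogeneous presentation on
$(N+N^*)/d$ braid reflections. Their product has a central and pure $d$-th
power, and maps to an $e^{2i\pi/d}$-regular element. Adding order relations
gives a presentation of $W$.}
}
\end{quotation}

These generators come from a line cutting the discriminant, and the theorem
does not tell how to recognize their images in $W$. Given a factorization of a
regular element into reflections, does it lift to such a presentation?
For shortest factorizations of a Coxeter element of a well-generated group the
answer is yes, by \cite{kpi1}, Proposition 7.6, which is proved case by case.
We answer the question in general.

For a reflecting hyperplane $H$, let $e_H$ be the order of its pointwise
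stabilizer $W_H$, and let $s_H\in W_H$ be the {\em distinguished reflection},
of determinant $e^{2i\pi/e_H}$. The letter $\CO$ denotes a $W$-orbit of
hyperplanes, and $e_\CO:=e_H$ for $H\in\CO$. Two sequences in a group are
{\em Hurwitz equivalent} if they are connected by moves
$(x,y)\leftrightarrow(xyx^{-1},x)$ on adjacent terms.

\begin{theo}
\label{main}
Let $W$ be a complex reflection group. Let $c\in W$ have a regular
eigenvector $v$ with eigenvalue $e^{2i\pi\nu}$, where $\nu=p/d$ is any positive
rational number. Take $v$ as basepoint, and let $\Brho\in\BB(W)$ be the class
of the path $t\mapsto e^{2i\pi\nu t}v$. For a finite sequence
$(s_1,\dots,s_n)$ in $W$, the following are equivalent:
\begin{itemize}
\item[(i)] It lifts to a sequence $(\Bs_1,\dots,\Bs_n)$ of braid reflections
which generate $\BB(W)$ and have product $\Brho$.
\item[(ii)] Its terms are distinguished reflections which generate $W$ and have
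product $c$, and for each $\CO$ exactly $\nu e_\CO|\CO|$ of them have their
hyperplane in $\CO$.
\end{itemize}
Moreover:
\begin{itemize}
\item[(a)] Such sequences exist. They have length $n=\nu(N+N^*)$ and form a
single Hurwitz equivalence class.
\item[(b)] For any lift as in {\em (i)}, the element $(\Bs_1\dots\Bs_n)^d$ is
central and pure.
\item[(c)] For any such lift, $\BB(W)$ is presented on $\Bs_1,\dots,\Bs_n$ by a
finite set $\CR$ of relations between positive words of equal length.
\item[(d)] The group $W$ is presented by $\CR$ and the relations
$s_i^{e_i}=1$, where $e_i$ is the order of $s_i$.
\end{itemize}
\end{theo}

Bessis's theorem is the existence statement, together with (b)--(d), when
$\nu=1/d$ and $d$ is a degree. Extending existence to all $\nu$ is a short step.
The substance lies in (ii)$\Rightarrow$(i) and in the uniqueness in (a). For
instance, if all reflections of $W$ are conjugate, then {\em every} generating
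reflection factorization of $c$ of length $\nu(N+N^*)$ lifts to a
presentation of the braid group.

The uniqueness holds for elements which need not be regular. For $w\in W$, let
$\theta_H(w)$ be the least $\theta\in\,]0,1]$ such that
$\ker(w-e^{2i\pi\theta})\not\subset H$, and put
$$n_\CO(w):=e_\CO\sum_{H\in\CO}\theta_H(w)\;\leq\; e_\CO|\CO|.$$

\begin{theo}
\label{any}
Let $w\in W$, and for each $\CO$ let $m_\CO\geq n_\CO(w)$. The factorizations
of $w$ into distinguished reflections which generate $W$, and have $m_\CO$
factors with hyperplane in $\CO$ for each $\CO$, are all Hurwitz equivalent.
\end{theo}

For an arbitrary finite group, the Conway--Parker--Fried--V\"olklein theorem
\cite{fv} describes Hurwitz classes of sufficiently long sequences, with an
unspecified bound which cannot serve to prove Theorem \ref{main}.
For real groups, Lewis has conjectured that no lower bound on $m_\CO$ is needed.
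This is known in type $A$ \cite{kluitmann}, for dihedral groups \cite{berger},
in types $B$ and $D$ \cite{wegener}, for $w=1$ in Weyl groups \cite{kanev}, and
for parabolic quasi-Coxeter elements \cite{dl}. For shortest factorizations in
complex groups, see \cite{lw}.

For Coxeter elements we can drop every restriction on the factorization. The
next theorem is Conjecture 6.3 of Lewis and Reiner \cite{lr}.

\begin{theo}
\label{coxeter}
Let $W$ be an irreducible well-generated complex reflection group, and let $c$
be a Coxeter element, that is, a regular element whose order is the largest
degree. Two reflection factorizations of $c$, of any length, are Hurwitz
equivalent if and only if they have the same multiset of conjugacy classes.
\end{theo}

This was known for real groups \cite{lr}, for the infinite families
\cite{lewis}, and for $G_4$, $G_5$, $G_6$ \cite{peterson,glrs}. Our proof uses
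only the equality $N+N^*=rh$, where $r$ is the rank and $h$ the largest degree,
and the list of finite subgroups of $\PGL_2(\BC)$. (That this equality
characterizes well-generated groups is the observation of Orlik and Solomon
\cite{orso}, made on the classification.) In particular we obtain a case-free
proof of the transitivity in \cite{kpi1}, 7.6.

Bessis passes from curves in $V/W$ to factorizations. We go in the other
direction. A factorization defines a branched covering of the line, on which
we look for an equivariant holomorphic map to $V$ with prescribed poles. A
harmonic solution always exists, and we move the branch points so as to kill its
antiholomorphic energy.

\section{Discriminants, spiders, Hurwitz classes}

\subsection{Discriminants}
Let $r=\dim V$, and fix a $W$-invariant Hermitian form. A system of basic
invariants $f=(f_1,\dots,f_r):V\to\BC^r$, of degrees $d_1\leq\dots\leq d_r$,
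identifies $V/W$ with $\BC^r$. Choose linear equations $l_H$ for the
hyperplanes, and define polynomials $\Delta_\CO$ by
$\Delta_\CO\circ f=\prod_{H\in\CO}l_H^{e_H}$. They are irreducible, of weight
$e_\CO|\CO|$. Their product $\Delta$ has weight $N+N^*$ and is a reduced
equation of the discriminant $\CH$.

For a basepoint $v\in V^{\reg}$, we have $\BB(W)=\pi_1(\BC^r-\CH,f(v))$. Loops
are composed from left to right, and a loop whose lift joins $v$ to $wv$ is
mapped to $w\in W$. The braid reflections around $\{\Delta_\CO=0\}$ are
conjugate, and are mapped to the $s_H$ with $H\in\CO$. Their $e_\CO$-th powers,
for all $\CO$, generate the kernel $\BP(W)$ of $\BB(W)\to W$
(\cite{bmr}, 2.14 and 2.18).

\subsection{Hurwitz moves}
We write $\sim$ for Hurwitz equivalence, denote concatenation of sequences by
juxtaposition, and let $s^{[a]}$ be the sequence made of $a$ copies of $s$.
Hurwitz moves preserve the product and the generated subgroup. They can be
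{\em cabled}: if a sequence is cut into blocks, a move on the sequence of
products of the blocks is induced by moves on the original sequence, which
conjugate each block as a whole. The following is well known.

\begin{lemma}
\label{blocks}
Let $Z$ be a sequence with product $1$. Then $T_1ZT_2\sim T_1T_2(gZg^{-1})$ for
any $g$ in the group generated by the terms of $T_1T_2$.
\end{lemma}

\begin{proof}
For any $x$, we have $(x)Z\sim Z(x)$ and $(x)Z\sim(xZx^{-1})(x)$. So $Z$ can be
moved freely, and conjugated by any other term.
\end{proof}

\subsection{The class of a disc}
Let $D\subset\BC$ be a closed disc with a basepoint on its boundary. As in
\cite{zariski}, a {\em spider} to a finite set $Z$ of interior points is a system
of disjoint paths from the basepoint to the points of $Z$. It gives free
generators of $\pi_1(D-Z)$, which we order so that their product is the
boundary loop. Changing the spider changes these generators by Hurwitz moves.

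\begin{defi}
A {\em $W$-disc} is a bounded multivalued holomorphic map $y:D-Z\to V$,
holomorphic up to the boundary and with a chosen branch at the basepoint, such
that continuation along any loop multiplies this branch by an element of $W$,
and $y(\partial D)\subset V^{\reg}$.

For $w\in W$, a {\em $w$-germ} is a convergent Puiseux series
$y=\sum_{\theta\geq0}v_\theta z^\theta$, with
$wv_\theta=e^{2i\pi\theta}v_\theta$, which is not contained in a reflecting
hyperplane.
\end{defi}

A germ is a $W$-disc on any small disc centered at $0$. Conversely, a $W$-disc
has a germ at the end of each leg of a spider.

If $y$ is a $W$-disc, then $P:=f\circ y$ is holomorphic on $D$. For small generic
$u\in\BC^r$, the function $\Delta(P+u)$ has simple zeros. A spider to these zeros
gives a sequence of braid reflections, hence a sequence of distinguished
reflections. We denote the Hurwitz class of the latter by $[y]$.

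\begin{lemma}
\label{class}
\begin{itemize}
\item[(i)] The class $[y]$ is well defined, and $[y']=[y]$ for any $W$-disc $y'$
close enough to $y$ along $\partial D$.
\item[(ii)] The product of $[y]$ is the monodromy of $y$ along $\partial D$. The
number of its terms with hyperplane in $\CO$ is the number of zeros of
$\Delta_\CO\circ P$, counted with multiplicities.
\item[(iii)] Given a spider to the zeros of $\Delta\circ P$, the class $[y]$ is
the concatenation of the classes of the germs at the ends of the legs.
\item[(iv)] If $y$ is a germ, the terms of $[y]$ fix $y(0)$. If $y(0)$ lies on
exactly one reflecting hyperplane $H$, then $[y]=s_H^{[b]}$ with $b\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P'=f\circ y'$, and consider $\Delta(P+\lambda(P'-P)+u)$ for $|\lambda|<2$
and $u$ in a small ball. These functions do not vanish on $\partial D$. The
parameters giving a multiple zero form an analytic subset. It is proper for
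each fixed $\lambda$, since a generic translate of a curve is transverse to
$\CH$. Its complement is connected, and spiders can be dragged along paths in
this complement without changing the sequence in $W$. This proves (i).
Assertion (ii) is clear. For (iii), take $u$ very small and refine the given
spider inside small discs around its ends. For (iv), note that a loop close to
$f(y(0))$ lifts to a path close to $y(0)$.
\end{proof}

\section{A comparison theorem}

\subsection{Statement and first reduction}
The following theorem says that an arbitrary reflection factorization differs
from a geometric one only inside rank one subgroups.

\begin{theo}
\label{compare}
Let $y$ be a $w$-germ. Let $\tau$ be a sequence of reflections of $W$, all fixing
$y(0)$, with product $w$. Then there are reflecting hyperplanes $H_1,\dots,H_l$,
integers $b_i\geq1$, and possibly empty sequences $A_i$ of reflections of
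$W_{H_i}$, with product $s_{H_i}^{b_i}$, such that
$$\tau\sim A_1\dots A_l\qquad\text{and}\qquad
s_{H_1}^{[b_1]}\dots s_{H_l}^{[b_l]}\in[y].$$
\end{theo}

We deduce it from a splitting statement. From now on $D$ is the unit disc, with
basepoint $1$. Let $\tau$ be a sequence of $n$ reflections with product $w$. Let
$G$ be the group they generate, and let $U$ be the orthogonal complement of
$V^G$, so that $U^G=0$.

\begin{prop}
\label{split}
Assume that $\dim U\geq2$. Let $\xi=\sum_{\theta>0}v_\theta z^\theta$ be a finite
sum, with $v_\theta\in U$ and $wv_\theta=e^{2i\pi\theta}v_\theta$, and let
$\kappa>0$. Then there exist a spider to distinct interior points
$p_1,\dots,p_l$ of $D$, with $l\geq2$, non-empty sequences $\tau_a$ with
$\tau\sim\tau_1\dots\tau_l$, and a bounded multivalued holomorphic map
$\eta:D-\{p_1,\dots,p_l\}\to U$, holomorphic up to the boundary, such that:
\begin{itemize}
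\item[(1)] the monodromy of $\eta$ around the $a$-th leg is the product of
$\tau_a$;
\item[(2)] the limit of $\eta$ at the end of this leg is fixed by every term of
$\tau_a$;
\item[(3)] $|\eta-\xi|\leq\kappa$ along $\partial D$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{compare}, assuming Proposition \ref{split}]
After rescaling $z$, we may assume that $y$ is a $W$-disc on $D$, whose class is
that of the germ. We argue by induction on $n$.

If $n=0$, then $y$ is single-valued. For small generic $u\in V$, the disc $y+u$
avoids the intersections of two reflecting hyperplanes. Lemma \ref{class} gives
the result, with all $A_i$ empty.

If $\dim U=1$, the terms of $\tau$ lie in a single $W_H$, and $y(0)\in H$. Replace
$y$ by $y+u$, with $u\in H$ small and generic. The new germ at $0$ has class
$s_H^{[b]}$, which we match with $A=\tau$. At the other zeros of the discriminant
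the monodromy is trivial, and the case $n=0$ applies.

If $\dim U\geq2$, write $y=y_0+y_U$ according to $V=V^G\oplus U$. Then $y_0$ is
single-valued and $y_U(0)=0$. Apply Proposition \ref{split} to a long truncation
$\xi$ of $y_U$, with $\kappa$ small. Then $y':=y_0+\eta$ is a $W$-disc and
$[y']=[y]$. Each $\tau_a$ is shorter than $\tau$, so the induction hypothesis
applies to $\tau_a$ and the germ of $y'$ at $p_a$. Extend the spider to the other
zeros of $\Delta\circ f\circ y'$, where the case $n=0$ applies, and conclude by
Lemma \ref{class} (iii).
\end{proof}

The rest of this section proves Proposition \ref{split}.

\subsection{Harmonic maps}
Let $\CM$ be the set of pairs $m=((z_1,\dots,z_n),\mu)$, where the $z_i$ are
distinct interior points of $D$, and
$\mu:\pi_1(\BC-\{z_1,\dots,z_n\},1)\to G$ is a morphism sending the generators
given by a spider in $D$ to a sequence equivalent to $\tau$. It is a finite
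unramified covering of the space of ordered configurations, hence a complex
manifold with local coordinates $z_1,\dots,z_n$.

Each $m$ defines a connected compact Riemann surface $X_m$, Galois over the
Riemann sphere with group $G$, and a point of $X_m$ above $1$. The sheet over
$\{|z|\geq1\}$ through this point has stabilizer $\langle w\rangle$ and does not
depend on $m$. The sum $\xi$ is a meromorphic function on this sheet. We extend
it equivariantly to the other sheets over $\{|z|\geq1\}$.

On a compact Riemann surface, there is a harmonic function with prescribed
meromorphic polar parts, unique up to a constant. By averaging, and because
$U^G=0$, there is a unique equivariant $U$-valued map $y_m$, harmonic on $X_m$
away from the points above $\infty$, such that $y_m-\xi$ is bounded near these
points. The form $\bar\partial y_m$ is antiholomorphic on all of $X_m$. We set
$$E(m):=\|\bar\partial y_m\|^2_{L^2(X_m)}.$$

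The next lemma is a pointwise counterpart of Mumford's relation between Hodge
classes \cite{mumford}, and its proof is a curvature computation in the manner of
Griffiths \cite{griffiths}. Harmonic functions with prescribed poles have been
used for related purposes on moduli of curves by Grushevsky and Krichever
\cite{gk}.

\begin{lemma}
\label{levi}
The function $E$ is smooth. Let $S\subset\CM$ be a complex submanifold of
dimension $n-2$, and let $m_0\in S$ satisfy $E(m_0)>0$. Then the Levi form of
$\log E|_S$ at $m_0$ vanishes on some non-zero tangent vector.
\end{lemma}

\begin{proof}
Near $m_0$, identify the spaces $(H^1(X_m,\BC)\otimes U)^G$ with a fixed space
$\HH$, by topological triviality. Let $q=\dim U$. Triangulate the sphere with
$z_1,\dots,z_n,\infty$ among the vertices. The complex of equivariant $U$-valued
cochains on $X_m$ has Euler characteristic $(1-n)q+n(q-1)+\dim U^w$, and it has no
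cohomology in degrees $0$ and $2$. Therefore
\begin{equation}
\label{dim}
\dim\HH=n-q-\dim U^w\leq n-2.
\end{equation}

The cup product gives a Hermitian form $Q$ on $\HH$, independent of $m$. The
classes of holomorphic forms make up a subspace $F_m$, of dimension $k'$, say,
which varies holomorphically and on which $Q=-\|\cdot\|^2$. Its orthogonal
$F_m^\perp$, of dimension $k$, consists of the classes of antiholomorphic forms,
and there $Q=\|\cdot\|^2$.

Take the meromorphic form on $X_m$ with the same polar parts as $d\xi$ and with
zero $A$-periods, and average it over $G$. The resulting form $\beta_m$ has no
residues, and its class $\alpha(m)\in\HH$ is holomorphic in $m$. This class is
also represented by $\beta_m-dy_m=(\beta_m-\partial y_m)-\bar\partial y_m$, where
the first term is holomorphic. So its component in $F_m^\perp$ is the class of
$-\bar\partial y_m$. If $\alpha^F$ denotes the component in $F_m$, we get
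\begin{equation}
\label{energy}
E=Q(\alpha,\alpha)+\|\alpha^F\|^2 .
\end{equation}
Thus $E$ is smooth. Also $k\geq1$, since $E(m_0)>0$.

Let $\omega_1,\dots,\omega_{k'}$ be a holomorphic frame of $F$. Adding a
holomorphic section of $F$ to $\alpha$ preserves \eqref{energy}. We may therefore
assume that $\alpha_0:=\alpha(m_0)$ and the image of $d\alpha$ at $m_0$ lie in
$F_{m_0}^\perp$. On a vector $x\in T_{m_0}S$, impose
$$d\alpha(x)\in\BC\alpha_0,\qquad
Q(d\omega_i(x),\alpha_0)=0\quad(1\leq i\leq k').$$
These are $(k-1)+k'\leq n-3$ linear conditions, by \eqref{dim}, so they have a
solution $x\neq0$.

Restrict everything to a holomorphic arc $m(t)$ in $S$ tangent to $x$. Each
$Q(\omega_i,\alpha)$ vanishes at $t=0$, together with its derivatives in $t$ and
$\bar t$. Hence $\|\alpha^F\|^2=O(|t|^4)$. Moreover
$\alpha=e^{\lambda t}(\alpha_0+t^2\alpha_2+O(t^3))$ for some $\lambda\in\BC$ and
$\alpha_2\in\HH$. By \eqref{energy},
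$$\log E=\log E(m_0)+2\operatorname{Re}\Bigl(\lambda t+
t^2\frac{Q(\alpha_2,\alpha_0)}{E(m_0)}\Bigr)+O(|t|^3),$$
whose Laplacian vanishes at $t=0$.
\end{proof}

\subsection{A minimum principle}
For $0<\delta\leq1/2$, let $\CM_\delta\subset\CM$ be defined by $|z_i|\leq\delta$
for all $i$. On $\CM_{1/2}$ we set
$$\Pi:=\prod_{i<j}|z_i-z_j|\leq1,\qquad \CE:=(1-\log\Pi)\,E.$$
The logarithmic factor is what will give condition (2) in the limit. The
{\em diameter} of $m$ is $\max|z_i-z_j|$.

\begin{lemma}
\label{small}
For any $\delta\in\,]0,1/2]$, there is a sequence $m_j\in\CM_\delta$, with
diameters bounded away from $0$, such that $\CE(m_j)\to0$.
\end{lemma}

\begin{proof}
Suppose not. Then for each $\varepsilon\in\,]0,\delta]$ there is
$\chi(\varepsilon)>0$ such that $\CE\geq\chi(\varepsilon)$ at all points of
$\CM_\delta$ of diameter at least $\varepsilon$. In particular $E>0$ on
$\CM_\delta$, so $\xi\neq0$. Let $\theta_0>0$ be the least exponent in $\xi$. Fix
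$\gamma>0$ with $\gamma\binom n2<2\theta_0$, and set
$$\Phi:=\log E-\gamma\log\Pi-\sum_i|z_i|^2,\qquad
S_\varepsilon:=\{m\in\CM_\delta\mid z_1=0,\ z_2=\varepsilon\},$$
for $0<\varepsilon<\delta$. With $L:=-\log\Pi\geq0$, we have
\begin{equation}
\label{lower}
\Phi\geq\log\CE+\gamma L-\log(1+L)-n.
\end{equation}
So $\Phi\to+\infty$ when $\Pi\to0$ in $S_\varepsilon$, and $\Phi$ attains its
minimum on $S_\varepsilon$.

Since $\log\Pi$ is pluriharmonic, Lemma \ref{levi} shows that at each interior
point of $S_\varepsilon$ the Levi form of $\Phi$ takes a negative value. The
minimum is thus attained at a point where some $|z_i|=\delta$. Such a point has
diameter at least $\delta$. By \eqref{lower}, $\min_{S_\varepsilon}\Phi$ has a
lower bound independent of $\varepsilon$.

Now fix $m$ with $z_1=0$ and $z_2>0$, and let $\lambda m$ be obtained by
shrinking the configuration by a small factor $\lambda>0$. It lies in
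$S_{\lambda z_2}$. The harmonic map depends linearly on $\xi$. When $\xi$ is a
single term $v_\theta z^\theta$, we have
$y_{\lambda m}(z)=\lambda^\theta y_m(z/\lambda)$. It follows that
$E(\lambda m)=O(\lambda^{2\theta_0})$, and
$$\Phi(\lambda m)\leq\Bigl(2\theta_0-\gamma\tbinom n2\Bigr)\log\lambda+O(1).$$
This tends to $-\infty$ as $\lambda\to0$, a contradiction.
\end{proof}

\subsection{Passing to the limit}
We need one estimate. For $m\in\CM_{1/2}$, the function
$\phi:=|\partial y_m/\partial\bar z|$ is $G$-invariant, so it is a function of
$z$. Constants $C$ below do not depend on $m$.

\begin{lemma}
\label{cauchy}
For all $z'\in D$, we have
$\displaystyle\int_D\frac{\phi(z)}{|z-z'|}\,dA(z)\leq C\,\CE(m)^{1/2}$.
\end{lemma}

\begin{proof}
Let $\varepsilon:=\Pi(m)$. The branch points are at mutual distance at least
$\varepsilon$. Since $\int_\BC\phi^2\leq CE$, the Cauchy--Schwarz inequality bounds
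the integral over $|z-z'|\geq\varepsilon/8$ by $C\CE^{1/2}$.

It remains to treat the disc $|z-z'|<\varepsilon/8$. If no branch point lies
within $\varepsilon/4$ of $z'$, the mean value inequality for antiholomorphic
functions gives $\phi\leq CE^{1/2}/\varepsilon$ on this disc, which suffices.
Otherwise let $z_i$ be such a point, let $e$ be its ramification index, and put
$x=(z-z_i)/\varepsilon$. Then $t=x^{1/e}$ is a coordinate on $X_m$ over $|x|<1$,
and $|\partial y_m/\partial\bar t|\leq CE^{1/2}$ over $|x|\leq1/2$. There
$\phi\leq CE^{1/2}\varepsilon^{-1}|x|^{1/e-1}$, so our integral is at most
$$CE^{1/2}\sup_{x'}\int_{|x|\leq1/2}|x|^{1/e-1}|x-x'|^{-1}\,dA(x).$$
The supremum is finite because $2-1/e<2$.
\end{proof}

\begin{lemma}
\label{limit}
Let $m_j\in\CM_{1/2}$ satisfy $\CE(m_j)\to0$. After extraction, each branch point
converges; let $p_1,\dots,p_l$ be the distinct limits. After a further
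extraction, $y_{m_j}$ converges uniformly along $\partial D$ to a multivalued
holomorphic map $\eta$ on $\BC-\{p_1,\dots,p_l\}$. This map is bounded on $D$, the
difference $\eta-\xi$ is bounded near $\infty$, and {\em (1)} and {\em (2)} hold
for some spider and some decomposition $\tau\sim\tau_1\dots\tau_l$ with all
$\tau_a$ non-empty.
\end{lemma}

\begin{proof}
Fix a spider to the $p_a$ and small discs $D_a$ around them. For large $j$, refine
the spider inside the $D_a$ to a spider for $m_j$. This gives
$\tau\sim\tau_1\dots\tau_l$, and we may assume that the $\tau_a$ do not depend on
$j$. Over any compact subset of $\BC-\{p_1,\dots,p_l\}$, the coverings $X_{m_j}$
then agree for large $j$. Let $G_a$ be the group generated by $\tau_a$. It is
the stabilizer of the component of the preimage of $D_a$ reached by the $a$-th
leg. For large $j$, the same holds for any smaller disc around $p_a$.

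Let $R_j:=\max(1,\sup_D|y_{m_j}|)$ and $\eta_j:=y_{m_j}/R_j$. We may assume that
$1/R_j\to\lambda\in[0,1]$. By the maximum principle, $\eta_j-\xi/R_j$ is uniformly
bounded over $|z|\geq1$. After extraction, $\eta_j$ converges locally uniformly,
away from the $p_a$, to a harmonic map $\eta_\infty$. It is holomorphic since
$E(m_j)\to0$. It is bounded on $D$ and satisfies (1), and
$\eta_\infty-\lambda\xi$ is bounded near $\infty$. Let $x_a$ be its limit at the
end of the $a$-th leg.

We claim that $G_a$ fixes $x_a$. The map $P_j:=f\circ\eta_j$ is a continuous
function of $z\in D$, smooth away from the branch points, and
$|\partial P_j/\partial\bar z|\leq C|\partial y_{m_j}/\partial\bar z|$. By the
Cauchy--Pompeiu formula and Lemma \ref{cauchy}, the difference between $P_j$ and
the Cauchy integral of its boundary values tends to $0$ uniformly. So $P_j$
converges to $f\circ\eta_\infty$ uniformly on $|z|\leq3/4$, including near the
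$p_a$. Choose small disjoint balls of equal radius around the points of $Wx_a$.
If $D_a$ is small enough and $j$ is large, $\eta_j$ maps the preimage of $D_a$
into their union. The component reached by the leg is connected, so it is mapped
into the ball around $x_a$. It is stable under $G_a$, and the claim follows.

Suppose that $\lambda=0$. Then the continuation of $\eta_\infty$ is a bounded
holomorphic map on a punctured compact connected curve, hence a constant $x$.
By the claim, $x$ is fixed by all the $G_a$, which generate $G$. So $x=0$. But for
large $j$ the maximum principle gives $\sup_{\partial D}|\eta_j|=1$, so $|x|=1$.
Therefore $\lambda>0$, and $\eta:=\eta_\infty/\lambda$ has the required
properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{split}]
In Lemma \ref{limit}, suppose that all branch points tend to $0$. Then $\eta-\xi$
is a bounded holomorphic function of a root of $z$, hence a constant. This
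constant is $\eta(0)\in U^G=0$, so $\eta=\xi$. Consequently, there is $\delta>0$
such that $|y_m-\xi|\leq\kappa$ along $\partial D$ whenever $m\in\CM_\delta$ and
$\CE(m)\leq\delta$.

Apply Lemma \ref{small} with this $\delta$, and then Lemma \ref{limit}. The limit
$\eta$ satisfies (1), (2) and (3). We have $l\geq2$ because the diameters are
bounded away from $0$.
\end{proof}

\section{Presenting braid groups}

\subsection{Proof of Theorem \ref{any}}
For each $\theta\in\,]0,1]$ such that $e^{2i\pi\theta}$ is an eigenvalue of $w$,
choose an eigenvector $v_\theta$ outside all the reflecting hyperplanes which do
not contain the eigenspace. Let $y=\sum v_\theta z^\theta$. Then $y(0)=0$, and
$l_H(y)$ has order $\theta_H(w)$. So $[y]$ has $n_\CO(w)$ terms with hyperplane in
$\CO$.

Let $\tau$ be a factorization as in the theorem. Its terms are distinguished, so
Theorem \ref{compare} gives
$$\tau\sim s_{H_1}^{[a_1]}\dots s_{H_l}^{[a_l]},\qquad
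s_{H_1}^{[b_1]}\dots s_{H_l}^{[b_l]}\in[y],$$
with $a_i\geq0$, $b_i\geq1$ and $a_i\equiv b_i \pmod{e_{H_i}}$. Let $T$ be the
concatenation of the $s_{H_i}^{[\min(a_i,b_i)]}$. Since $b_i\geq1$, it contains
every $s_{H_i}$ with $a_i>0$. So it generates $W$.

Both sequences are obtained from $T$ by inserting blocks $s_H^{[e_H]}$, which have
product $1$. Fix one such block $Z_\CO$ for each orbit. By Lemma \ref{blocks},
there are integers $\alpha_\CO,\beta_\CO\geq0$ such that
$$\tau\sim T\prod_\CO Z_\CO^{\alpha_\CO},\qquad
T\prod_\CO Z_\CO^{\beta_\CO}\in[y],$$
where powers and products denote concatenation. Counting terms, we find
$e_\CO(\alpha_\CO-\beta_\CO)=m_\CO-n_\CO(w)\geq0$. So the class of $\tau$ is
obtained from $[y]$ by appending $(m_\CO-n_\CO(w))/e_\CO$ copies of each $Z_\CO$.
It depends only on $w$ and the $m_\CO$. \qed

\subsection{One generating system}
We take up the notations of Theorem \ref{main}, and use the following result
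(\cite{zariski}, Theorem 2.5). {\em Let $F\in\BC[z,u_1,\dots,u_r]$ be reduced, and
suppose that its coefficients as a polynomial in $z$ have no common factor. If
$F(\cdot,u)$ has $\deg_zF$ distinct roots, then the inclusion of
$\{z\mid F(z,u)\neq0\}$ in $\{F\neq0\}$ is surjective on fundamental groups.}

\begin{prop}
\label{exist}
The group $\BB(W)$ is generated by a sequence of $\nu(N+N^*)$ braid reflections,
with product $\Brho$, whose image in $W$ belongs to $[z^\nu v]$.
\end{prop}

\begin{proof}
Since $f_i(v)=f_i(cv)=e^{2i\pi\nu d_i}f_i(v)$, we have $f_i(v)=0$ unless $\nu d_i$
is an integer. So $P(z):=f(z^\nu v)$ is polynomial. Set
$F(z,u):=\Delta(P(z)+u)$. This polynomial is reduced, because
$(z,u)\mapsto(z,P(z)+u)$ is an automorphism of $\BC^{r+1}$. The same automorphism
identifies $\{F\neq0\}$ with $\BC\times(\BC^r-\CH)$.

By weighted homogeneity, the leading term of $F$ in $z$ is
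$\Delta(f(v))z^{\nu(N+N^*)}$, whose coefficient is a non-zero constant. By the
quoted result, for generic $u$, the braid reflections given by a spider on the
curve $P+u$ generate $\BB(W)$. If $u$ is small, all the roots lie in $D$, and the
boundary loop is homotopic to $\Brho$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Assume (i). The winding number of $\Delta_\CO$ along $\Brho$ is $\nu e_\CO|\CO|$.
Along a braid reflection it is $1$ or $0$, according to whether or not the
corresponding hyperplane is in $\CO$. This gives the count in (ii), and the rest
of (ii) is clear.

By Proposition \ref{exist}, some sequence satisfies (i), hence (ii). As $v$ is
regular, $\theta_H(c)\leq\nu$ for all $H$, so $n_\CO(c)\leq\nu e_\CO|\CO|$. By
Theorem \ref{any}, all sequences satisfying (ii) are Hurwitz equivalent.
Conditions (i) and (ii) are both preserved by Hurwitz moves, which commute with
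$\BB(W)\to W$. This proves (ii)$\Rightarrow$(i) and (a).

We have $\Brho^d=\Bpi^p$, where $\Bpi$ is the class of $t\mapsto e^{2i\pi t}v$.
The loop $\Bpi$ is pure, and it is central since it is an orbit of a circle
action. This is (b).

For (c) and (d) we follow the argument of \cite{zariski}, Section 3. Let $\Brho_i$
be the cyclic shift of the word $\Bs_1\dots\Bs_n$ beginning with $\Bs_i$. By (b),
the relations $\Brho_1^d=\dots=\Brho_n^d$ hold. They formally imply that
$\Brho_1^d$ is central, and that each $\Bs_i^{-1}\Brho_1^d$ is equal to a positive
word. The group $\BB(W)$ is finitely presented. Add these relations to a finite
presentation on the $\Bs_i$, and multiply both sides of every other relation by a
large power of $\Brho_1^d$. All relations can then be written with positive
words. The winding number of $\Delta$ shows that the two sides have equal length.
This is (c). Finally, each orbit $\CO$ occurs in the sequence, so the
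$\Bs_i^{e_i}$ normally generate $\BP(W)$. This is (d). \qed

\section{Complements and applications}

\subsection{Coxeter elements}
We prove Theorem \ref{coxeter}. Hurwitz moves preserve the multiset of conjugacy
classes, so only the converse needs a proof. Here $W$ is irreducible, $h=d_r$ is
regular, and $N+N^*=rh$. Applying a field automorphism of $\BC$ to $W$, we may
assume that $c$ is $e^{2i\pi/h}$-regular.

By \cite{zariski}, Lemma 1.6, we can choose $f$ so that $\Delta$ is monic of
degree $r$ in the last variable. We write it $\Delta(x,z)$, with $x\in\BC^{r-1}$.
A vector $v$ with $f(v)=(0,1)$ is a regular eigenvector, with eigenvalue
$e^{2i\pi/h}$, of some element of $W$. All $e^{2i\pi/h}$-regular elements are
conjugate (\cite{springer}, 4.2), so we may assume that this element is $c$. For
$y:=z^{1/h}v$ we have $f\circ y=(0,z)$, and the translates of this curve are the
lines $\{x\}\times\BC$.

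Let $\CK\subset\BC^{r-1}$ be the set of $x$ such that $\Delta(x,\cdot)$ has a
multiple root. We take basepoints in the set of $(x,z)$ with $z$ real and larger
than the moduli of all the roots. This set is contractible, and we lift it to
$V^{\reg}$ through $v$. For $x\notin\CK$, a spider in $\{x\}\times\BC$ then gives a
sequence in $[y]$, which does not change when the spider is dragged along a path
in $\BC^{r-1}-\CK$. Fix one such sequence $S=(s_1,\dots,s_r)$. By Proposition
\ref{exist}, every sequence in $[y]$ generates $W$, so its $r$ terms are distinct.

Let $M=(M_1,\dots,M_r)$, where $M_i$ is a multiset of non-zero residues modulo the
order of $s_i$, with sum $1$. Denote by $S[M]$ the sequence obtained by replacing
each $s_i$ by the block $(s_i^a)_{a\in M_i}$. The order inside a block does not
matter up to equivalence.

\begin{lemma}
\label{normal}
Any reflection factorization of $c$ is equivalent to some $S[M]$.
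\end{lemma}

\begin{proof}
Apply Theorem \ref{compare} to $y$. Since the terms of a sequence in $[y]$ are
distinct, $l=r$ and all $b_i=1$. Cable a series of moves taking
$(s_{H_1},\dots,s_{H_r})$ to $S$.
\end{proof}

For factorizations of length $r$, this already is Hurwitz transitivity. In
general, let $I_\CO$ be the set of $i$ such that $s_i$ has its hyperplane in
$\CO$. The multiset of conjugacy classes of $S[M]$ amounts to the unions
$\sum_{i\in I_\CO}M_i$. We must show that these unions determine the Hurwitz
class.

\subsection{Exchanges between blocks}
Let $\sigma$ be the move $(x,y)\mapsto(xyx^{-1},x)$. Call $\{i,j\}$ an
{\em edge} if some series of Hurwitz moves on $S$ brings the $i$-th and $j$-th
strands to adjacent positions, where they carry a pair $(s,t)$ fixed by an odd
power of $\sigma$. The next lemma uses the Lyashko--Looijenga map of \cite{kpi1}.

\begin{lemma}
\label{edges}
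Each $I_\CO$ is connected by edges.
\end{lemma}

\begin{proof}
Consider the weighted homogeneous map $\BC^{r-1}\to\BC^{r-1}$ sending $x$ to the
polynomial $\Delta(x,\cdot)$, translated so that its roots have sum $0$. Suppose
that $\Delta(x,\cdot)$ has only one root $z$. On a nearby line, a suitable spider
gives reflections which all fix one point of $f^{-1}(x,z)$. They generate $W$, so
$x=0$. The map is therefore finite. Hence at a generic point of each component
of $\CK$, there is one double root and the other roots are simple.

A meridian of $\CK$ thus acts on spiders as a conjugate of a power $\sigma^k$ of a
move on two adjacent strands, and it fixes the associated sequence. It permutes
the roots trivially if $k$ is even, and by the transposition of an edge if $k$ is
odd. Meridians generate $\pi_1(\BC^{r-1}-\CK)$. This group is transitive on the
roots of $\Delta_\CO(x,\cdot)$, because $\Delta_\CO$ is irreducible.
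\end{proof}

\begin{lemma}
\label{exchange}
Let $\{i,j\}\subset I_\CO$ be an edge. Then $e_\CO\leq5$. If $M$ and $M'$ agree
outside $\{i,j\}$ and $M_i+M_j=M'_i+M'_j$, then $S[M]\sim S[M']$.
\end{lemma}

\begin{proof}
After cabled moves, the two blocks are adjacent, and consist of powers of distinct
reflections $s,t$ with $\sigma^k(s,t)=(s,t)$, $k$ odd. The element $g:=sts\dots$
($k$ factors) is then equal to $tst\dots$, and conjugation by $g$ exchanges $s$ and
$t$. In particular $s$ and $t$ do not commute.

Call a non-zero residue $a$ modulo $e:=e_\CO$ {\em good} if an odd power of
$\sigma$ fixes $(s^a,t^a)$. Thus $1$ is good. We claim that $e\leq5$, and that $a$
or $1-a$ is good for any $a\neq0,1$.

We may assume that $e\geq3$. The group $\langle s,t\rangle$ is irreducible on the
plane spanned by the roots of $s$ and $t$. Let $\Gamma$ be its image in
$\PGL_2(\BC)$. The images of $s$ and $t$ have order $e$ and different pairs of
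fixed points. So $\Gamma$ is neither cyclic nor dihedral. It is
$\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$, and $e\leq5$.

On $(s^a,t^a)$, the move $\sigma$ acts as conjugation by $g_a:=s^ag$. So $a$ is
good if $g_a$ has odd order in $\Gamma$. As $g^2$ is central, $g_a^2=s^at^a\neq1$ in
$\Gamma$. The order of $g_a$ is therefore odd, unless it is $4$ and
$\Gamma=\mathfrak S_4$. In that case the conjugate generators $s,t$ are odd
permutations, so $e=4$ and $g$ is odd too. For odd $a$, the permutation $g_a$ is
even, and has order $3$. One of $a$ and $1-a$ is odd, which proves the claim.

Now $M'$ is obtained by exchanging a part $A$ of $M_i$ with a part $B$ of $M_j$,
both with the same sum $a$. If $a=0$, use Lemma \ref{blocks}: the other terms of
the two blocks still generate $\langle s,t\rangle$, which contains $g$. If $a$ is
good, make $A$ and $B$ adjacent, and cable an odd power of $\sigma$ fixing
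$(s^a,t^a)$. This exchanges $A$ and $B$. In the remaining case $1-a$ is good.
Exchange the complements of $A$ and $B$, and then exchange the two whole blocks,
which is possible because $1$ is good.
\end{proof}

By the last two lemmas, the $M_i$ with $i\in I_\CO$ can be permuted arbitrarily.
So any two of them, whether or not they form an edge, can be merged and split
again into two multisets of sum $1$. Call this a {\em resplitting}. If
$|I_\CO|=1$ there is nothing to prove for $\CO$. Otherwise $e_\CO\leq5$, and the
following lemma completes the proof of Theorem \ref{coxeter}.

\begin{lemma}
Let $2\leq e\leq5$, and let $\Sigma$ be a multiset of non-zero residues modulo
$e$. Any two decompositions of $\Sigma$ into $k$ parts of sum $1$ are connected by
permutations and resplittings.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. For $k\geq2$, it is enough
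to find a multiset $A$ of sum $1$ which, in each decomposition, is contained in the
union of two parts. Indeed, a resplitting then makes $A$ a part of both.

If $\Sigma$ contains a multiset of sum $1$ with at most two elements, take it for
$A$. Suppose that it does not. Then $1\notin\Sigma$, so $e\neq2$. Also $e\neq3$,
since otherwise $\{2,2\}\subset\Sigma$. If $e=4$, each part contains $3$, so
$2\notin\Sigma$. If $e=5$, then $\Sigma$ contains $3$ at most once, and does not
contain both $2$ and $4$. In both cases, all elements of $\Sigma$ but at most one
are equal to the same unit $x$. Each decomposition then has a part consisting only
of copies of $x$. Take for $A$ the smallest multiset of copies of $x$ with sum $1$.
\end{proof}

\subsection{What is not proved}
Theorem \ref{main} is an equivalence, and neither the generation nor the counting
condition in (ii) follows from the other. For example, let $s,t$ be Coxeter
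generators of the dihedral group of order $8$, and take $c=1$, $\nu=1$. The
sequence $s^{[2]}t^{[6]}$ generates and has the right length but the wrong counts.
For $\mathfrak S_3$, with $c=1$ and $\nu=1$, the sequence $s^{[6]}$ has the right
count but does not generate.

The bound $n_\CO(w)$ in Theorem \ref{any}, on the other hand, is not always the
best possible, as type $A$ shows. We do not settle Lewis's conjecture for the
factorizations below this bound in the exceptional Coxeter groups. Finally, our
uniqueness statements concern sequences in $W$. We do not claim that two lifts as
in Theorem \ref{main} (i) are Hurwitz equivalent in $\BB(W)$. For symmetric groups
and $\nu=1$, that question is closely related to the symplectic isotopy problem for
smooth plane curves.

\end{document}
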